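\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=1.4in]{geometry}

\title[Subvarieties of universal hypersurfaces]{A short proof of the Huang--Kadets--Martin theorem on universal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\CB}{\mathit{CB}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
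\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Huang, Kadets and Martin proved that an effective cycle of degree $kd$ on the universal hypersurface of degree $d$ and dimension $n$ is cut out by a variety of degree $k$ whenever $d\geq 4kn+3k^3-k^2+1$. We give a short, self-contained proof that treats cycles of all dimensions at once. It consists of a trace computation, a dimension count in the plane, and the differentiation of one polynomial. The proof needs only $d>(k+1)(2n+k)$, and a brief additional induction gives the same conclusion for $d\geq 4n+8k-5$.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the projective space of degree $d$ hypersurfaces in $\PP^{n+1}$ over a field $\F$ of characteristic zero, and let $K=\F(B)$. The generic point of $B$ defines the \emph{universal hypersurface} $X_{n,d}\subset\PP^{n+1}_K$. Every cycle on it that is defined over $K$ has degree divisible by $d$. The obvious effective cycles of degree $kd$ are the intersections with effective cycles of degree $k$ in the ambient space.

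\begin{question}\label{q:main}
How large must $d$ be, in terms of $n$ and $k$, for there to be no others?
\end{question}

For closed points, Question~\ref{q:main} goes back to Farb \cite[Problem 3.5]{Farb} and Ma \cite{Ma}. Huang, Kadets and Martin \cite[Theorem 1.2]{HKM} proved that if $\F=\C$ and
\begin{equation}\label{eq:HKM}
d\geq 4kn+3k^3-k^2+1,
\end{equation}
then each effective cycle of degree $kd$ lies on a possibly reducible subvariety of degree $k$ that has no component inside $X_{n,d}$. (For the related problem of low degree subvarieties of positive dimension on a general complex hypersurface, see \cite{CY}.) Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $n\geq0$ and $k\geq 1$, and assume that
\[ d>(k+1)(2n+k). \]
Then every effective cycle of degree $kd$ on $X_{n,d}$ equals $X_{n,d}\cdot W$ for an effective cycle $W$ of degree $k$ on $\PP^{n+1}_K$ with no component contained in $X_{n,d}$.
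\end{theorem}

This contains the theorem of \cite{HKM},\footnote{If the given cycle is reduced, so is $W$. If $W$ is not reduced, adding general linear spaces to its support gives a reduced subvariety of degree exactly $k$. The one exception is the trivial case of a multiple of $X_{n,d}$ itself, where $W=k[\PP^{n+1}]$ and either statement must be read with multiplicities.} because
\[ (4kn+3k^3-k^2)-(k+1)(2n+k)=(k-1)(2n+3k^2+k)\geq 0. \]
With one more step, which is not needed for Theorem~\ref{thm:main}, the cubic bound \eqref{eq:HKM} can be replaced by a linear one.

\begin{theorem}\label{thm:linear}
The conclusion of Theorem~\ref{thm:main} also holds if $d\geq 4n+8k-5$.
\end{theorem}

\subsection{Sketch of the main argument}

Let $Z\subset X_{n,d}$ be irreducible over $K$, of degree $kd$. Cutting $Z$ with the generic linear space of complementary dimension gives a closed point $P$ over a larger field, and the generic projection to the plane sends $P$ to a closed point $Q$. We never split these points into their Galois conjugates. The proof has three steps.

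\begin{enumerate}
\item Polynomials of degree at most $d-2n-2$ do not span the residue field of $P$. The reason is that certain traces are sections of $\calO_B(-1)$ and so vanish (Proposition~\ref{prop:trace}).
\item It follows that $Q$ lies on a plane curve $A=0$ of degree at most $k$. Since the ideal of $Q$ is maximal, this is a dimension count (Lemma~\ref{lem:plane}).
\item The polynomial $A$ depends on the coefficients of the section and of the projection. Ratios of its partial derivatives parametrize the required variety $W$ (Proposition~\ref{prop:lift}).
\end{enumerate}

The plan of passing through a Cayley--Bacharach condition in degree $d-2n-2$ and a plane curve is taken from \cite{HKM}, but each step is carried out differently. In \cite{HKM}, the Mumford--Ro\u{\i}tman theorem and the Grassmannian method of Riedl and Yang \cite{RY} give the condition for a subset of a Galois orbit. A result of Lopez and Pirola \cite{LP}, an induction on projections (compare \cite{Banerjee}) and an inclusion-exclusion argument with conjugate curves then settle the case of points. Cycles of positive dimension require sectional monodromy and the lifting theorem of Chiantini and Ciliberto \cite{CC}. We use none of these. The facts we take for granted are standard ones: the projective bundle formula, resolution of singularities, the trace map on top forms, the cohomology of line bundles on projective space, and B\'ezout's theorem.

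All three steps draw on earlier ideas. The first combines the twisted vector fields of Clemens, Ein, Voisin and Siu \cite{Clemens,Ein,Voisin,Siu} with the trace argument used to bound degrees of irrationality; see \cite{LP} and \cite[\S3]{BDPELU}. The bound in the second is that of \cite{EP} and \cite[Lemma 2.5]{LP}, and our direct proof for closed points starts from the usual Hilbert function inequality for Cayley--Bacharach sets (see \cite{EGH}). The third is a variant of Laudal's lemma \cite{Laudal}. Differentiating the equation of a moving plane section is the idea behind \cite{GP,CC,Mezzetti}. Recovering coordinates by differentiating the equation of a generic projection goes back to Kronecker, and the identities we check are affine analogues of the differential equations of Cayley and Green--Morrison for Chow forms; see \cite{GM} and \cite[Chapter 4]{GKZ}. What we add is that one such computation undoes the section and the projection together.

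\section{Setup and notation}

A \emph{variety} is integral over its field of definition, but need not be geometrically integral. The degree of an affine variety is the degree of its projective closure. We write
\begin{itemize}
\item $X=X_{n,d}$ and $b=\dim B$;
\item $a_\mu$ for the coordinates on $B$, indexed by the degree $d$ monomials $\mu$ in $x_0,\dots,x_{n+1}$;
\item $\calX\subset\PP^{n+1}\times B$ for the hypersurface $\sum a_\mu\mu=0$, whose generic fiber over $B$ is $X$;
\item $\calO(i,j)$ for $\calO_{\PP^{n+1}}(i)\boxtimes\calO_B(j)$ and its pullbacks.
\end{itemize}
The variety $\calX$ is a projective bundle over $\PP^{n+1}$, hence smooth, and it has dimension $b+n$. We recall the standard computation of the index, which also appears in \cite[\S2]{HKM}.

\begin{lemma}\label{lem:index}
The degree of every subvariety of $X$ is divisible by $d$.
\end{lemma}

\begin{proof}
By the projective bundle formula, the classes of $\calO(1,0)$ and $\calO(0,1)$ generate the Chow ring of $\calX$. Restriction to $X$ is surjective on Chow groups and kills the second class. So a subvariety of $X$ is rationally equivalent to an integer multiple of a linear section, and a linear section has degree $d$.
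\end{proof}

\section{Traces and Cayley--Bacharach conditions}

Let $E$ be a field of characteristic zero and let $r\geq0$. We say that a closed point $P\in\Aff^N_E$ \emph{satisfies $\CB(r)$} if the evaluation map
\[ E[x_1,\dots,x_N]_{\leq r}\longrightarrow E(P) \]
is not surjective. This agrees with the usual Cayley--Bacharach condition on the conjugates of $P$, but we only need the definition just given. We will obtain the condition from the following well-known lemma; compare \cite{Voisin,Siu}.

\begin{lemma}\label{lem:fields}
The bundle $T_\calX(1,0)$ is globally generated.
\end{lemma}

\begin{proof}
Fix a geometric point $(p,f)$ of $\calX$. The vector fields induced by the action of $\GL_{n+2}$ on $\calX$ surject onto $T_p\PP^{n+1}$, and we may multiply them by a linear form that is nonzero at $p$. It remains to generate the directions in which $p$ is fixed and $f$ moves by a form vanishing at $p$. For monomials $\mu$ and $\nu$ of degrees $d$ and $d-1$, the twisted vector field
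\[ a_\mu\Bigl(x_i\frac{\partial}{\partial a_{x_j\nu}}-x_j\frac{\partial}{\partial a_{x_i\nu}}\Bigr) \]
annihilates the equation of $\calX$, so it is a section of $T_\calX(1,0)$. If $a_\mu(f)\neq0$, it fixes $p$ and moves $f$ in the direction $(p_ix_j-p_jx_i)\nu$. These forms span the degree $d$ part of the ideal of $p$.
\end{proof}

Let $g\colon Y\to B$ be a generically finite surjective morphism from a smooth projective variety with function field $L$. Recall that the formula $\lambda\, g^*\beta\mapsto\Tr_{L/K}(\lambda)\,\beta$, for $\lambda\in L$ and $\beta$ a rational top form on $B$, defines an $\calO_B$-linear map
\[ \Tr\colon g_*\omega_Y\longrightarrow\omega_B. \]
Indeed, regularity can be tested at the codimension one points of $B$. Over these $g$ is finite and its Jacobian determinant generates the different \cite[III, \S\S3, 7]{Serre}.

\begin{proposition}\label{prop:trace}
Assume that $r=d-2n-2\geq0$. Then every closed point $P$ of $X$ in the chart $x_0\neq0$ satisfies $\CB(r)$.
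\end{proposition}

\begin{proof}
By adjunction, $\omega_\calX=\calO(d-n-2,-b)$. Therefore
\[ \Omega^b_\calX(-r,b)\;\cong\;\bigl({\textstyle\bigwedge^n}T_\calX\bigr)\otimes\omega_\calX(-r,b)\;\cong\;{\textstyle\bigwedge^n}\bigl(T_\calX(1,0)\bigr), \]
and this bundle is globally generated by Lemma~\ref{lem:fields}.

Let $Y$ be a projective resolution of the closure of $P$ in $\calX$. It has function field $L=K(P)$, and $g\colon Y\to B$ is generically finite. Pullback of $b$-forms from $\calX$ to $Y$ is surjective at the generic point of $Y$, so $\omega_Y(-r,b)$ has a nonzero section $\eta$. For each form $G\in\F[x_0,\dots,x_{n+1}]$ of degree $r$, the product $G\eta$ is a section of $\omega_Y\otimes g^*\calO_B(b)$. Hence
\[ \Tr(G\eta)\in H^0(B,\omega_B(b))=H^0(B,\calO_B(-1))=0. \]
Write $x_0^r\eta=\lambda\,g^*\beta$, where $\lambda\in L^\times$ and $\beta$ is a nonzero rational section of $\omega_B(b)$. We have shown that the nonzero $K$-linear functional $v\mapsto\Tr_{L/K}(\lambda v)$ kills all the values $(G/x_0^r)(P)$. So these values do not span $L$ over $K$.
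\end{proof}

For a closed point of the plane, the condition $\CB(r)$ leads quickly to a curve of low degree.

\begin{lemma}\label{lem:plane}
Let $Q\in\Aff^2_E$ be a closed point of degree $e$ satisfying $\CB(r)$, and let $s$ be the least degree of a nonzero polynomial vanishing at $Q$. Then
\[ e\geq\sigma(r+3-\sigma)\qquad\text{for all integers }1\leq\sigma\leq s. \]
\end{lemma}

\begin{proof}
Let $S_j$ be the space of polynomials of degree at most $j$, and let $V_j$ be its image in $L=E(Q)$. Choose a nonzero functional $\tau\colon L\to E$ that kills $V_r$. As $L$ is a field, the pairing $(v,w)\mapsto\tau(vw)$ is nondegenerate. The subspaces $V_{\lfloor r/2\rfloor}$ and $V_{\lceil r/2\rceil}$ are orthogonal, so
\begin{equation}\label{eq:duality}
e\geq\dim V_{\lfloor r/2\rfloor}+\dim V_{\lceil r/2\rceil}.
\end{equation}

Let $A$ be a polynomial of degree $s$ vanishing at $Q$. By minimality it is irreducible. We claim that $A$ divides every polynomial $G$ of degree $t\leq\lceil r/2\rceil$ that vanishes at $Q$. If not, $A$ and $G$ define a finite complete intersection $\Gamma\subset\PP^2_E$ containing $Q$, and $s+t\leq 2t\leq r+1$. The Koszul complex gives
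\[ H^1(\PP^2,\calI_\Gamma(r))\hookrightarrow H^2(\PP^2,\calO(r-s-t))=0. \]
Then forms of degree $r$ surject onto $H^0(\calO_\Gamma(r))$, hence onto $L$, contrary to $\CB(r)$.

Thus $V_j\cong S_j/AS_{j-s}$ for $j\leq\lceil r/2\rceil$, and
\[ \dim V_j\geq\dim S_j-\dim S_{j-\sigma}\geq\sum_{i=j-\sigma+1}^{j}(i+1)=\sigma(j+1)-\binom{\sigma}{2}. \]
Substituting in \eqref{eq:duality} gives $e\geq\sigma(r+2)-\sigma(\sigma-1)$, as required.
\end{proof}

\section{Lifting a plane curve}\label{sec:lift}

In this section $K$ may be any field of characteristic zero. Let $Z\subset\Aff^N_K$ be a variety of dimension $m$ and degree $e$, with coordinate functions $z=(z_1,\dots,z_N)$. Introduce an $(m+2)\times N$ matrix of indeterminates $u=(u_{ij})$ and further indeterminates $y=(y_1,\dots,y_{m+2})$. Put
\[ L=K(Z)(u),\qquad E=K(u,y_3,\dots,y_{m+2}), \]
and let $\phi\colon K[u,y]\to L$ be the substitution $y_i\mapsto\sum_j u_{ij}z_j$.

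The $m$ equations $\sum_j u_{ij}x_j=y_i$ with $i\geq3$ define the generic affine subspace of codimension $m$. By the definition of degree, $\phi$ therefore embeds $E$ in $L$ and $[L:E]=e$. This subspace meets $Z_E$ in the closed point $P\in\Aff^N_E$ with coordinates $z$ and residue field $L$. The first two rows of $u$ project $P$ to a closed point $Q\in\Aff^2_E$, whose ideal is the kernel of $\phi\colon E[y_1,y_2]\to L$. Let $s$ be the least degree of a nonzero polynomial in this ideal.

\begin{proposition}\label{prop:lift}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The residue field of $Q$ is $L$.
\item If $e\geq3s^2$, then $Z$ lies on a variety $W\subset\Aff^N_K$ of dimension $m+1$ and degree at most $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, the degree of a polynomial in $K[u,y]$ means its total degree in $y_1,y_2$. Choose $A$ of degree $s$ with $\phi(A)=0$. It is irreducible in $E[y_1,y_2]$, and by Gauss's lemma we may scale it to be an irreducible element of $K[u,y]$. After exchanging the indices $i=1,2$ if necessary, $A'=\partial A/\partial y_1$ is nonzero. Its degree is less than $s$, so $\phi(A')\neq0$ and $\phi$ extends to $R=K[u,y][1/A']$. Define elements and derivations of $R$ by
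\[ \xi_j=-\frac{1}{A'}\frac{\partial A}{\partial u_{1j}},\qquad D_{ij}=\frac{\partial}{\partial u_{ij}}+\xi_j\frac{\partial}{\partial y_i}. \]
For $G\in R$, the chain rule in $L=K(Z)(u)$ reads
\begin{equation}\label{eq:chain}
\frac{\partial\,\phi(G)}{\partial u_{ij}}=\phi\Bigl(\frac{\partial G}{\partial u_{ij}}\Bigr)+z_j\,\phi\Bigl(\frac{\partial G}{\partial y_i}\Bigr).
\end{equation}
Taking $G=A$ and $i=1$ gives $\phi(\xi_j)=z_j$. So every $z_j$ lies in the residue field of $Q$, which proves (1).

Equation \eqref{eq:chain} now says that $\phi(D_{ij}G)=\partial\phi(G)/\partial u_{ij}$. Since $\phi(A)=0$ and $\phi(\xi_l)=z_l$ do not depend on $u$, the map $\phi$ kills all the elements
\begin{equation}\label{eq:three}
y_i-\sum_j u_{ij}\xi_j,\qquad D_{ij}A,\qquad D_{ij}\xi_l.
\end{equation}

Assume that $e\geq 3s^2$. We claim that these elements lie in $AR$. The polynomials $A'$ and $A'\xi_j$ have degrees at most $s-1$ and $s$, so the operator $A'D_{ij}$ preserves $K[u,y]$ and raises degrees by at most $s$. Also
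\[ A'^3D_{ij}\xi_l=A'\cdot(A'D_{ij})(A'\xi_l)-(A'\xi_l)\cdot(A'D_{ij})(A'). \]
Multiplying the elements \eqref{eq:three} by $A'$, $A'$ and $A'^3$ therefore gives polynomials of degrees at most $s$, $2s$ and $3s-1$ that vanish at $Q$. As $Q$ has degree $e>s(3s-1)$, B\'ezout's theorem shows that $A$ divides them in $E[y_1,y_2]$, and hence in $K[u,y]$. This proves the claim.

Let $H=\Spec R/AR$, a dense open subset of the irreducible hypersurface $A=0$, and let $W$ be the closure of the image of
\[ \xi=(\xi_1,\dots,\xi_N)\colon H\longrightarrow\Aff^N_K. \]
Since $\phi$ factors through $R/AR$ and sends $\xi$ to $z$, every polynomial vanishing on $W$ vanishes on $Z$. Thus $Z\subset W$.

By the claim, the $D_{ij}$ induce derivations of $K(H)$ that vanish on the subfield $K(W)=K(\xi)$. They act on polynomials in $u$ over $K(W)$ as $\partial/\partial u_{ij}$. Applying them to a relation of least total degree shows that the $u_{ij}$ are algebraically independent over $K(W)$. The claim also gives $y=u\xi$ on $H$. Hence $K(H)$ is the rational function field $K(W)(u)$, and comparing transcendence degrees gives $\dim W=m+1$. Finally, $y_2,\dots,y_{m+2}$ are $m+1$ generic linear combinations of the coordinates $\xi$ of $W$, so
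\[ \deg W=[K(H):K(u,y_2,\dots,y_{m+2})]=\deg_{y_1}A\leq s.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:index}, each component of the given cycle has degree $k'd$ for some $k'\leq k$. The hypothesis remains true with $k'$ in place of $k$, and the conclusion is additive. So we may assume that the cycle is a variety $Z\subset X$ of degree $kd$. Let $m=\dim Z$. After renumbering the coordinates, $Z$ meets the chart $x_0\neq0$, and we take $E$, $P$, $Q$ and $s$ as in Section~\ref{sec:lift}.

The base change $X_E$ is the universal hypersurface for the ground field $\F(u,y_3,\dots,y_{m+2})$. Hence $P$ satisfies $\CB(d-2n-2)$ by Proposition~\ref{prop:trace}. By Proposition~\ref{prop:lift}(1), its linear projection $Q$ has the same residue field. So $Q$ has degree $kd$ and also satisfies $\CB(d-2n-2)$, and Lemma~\ref{lem:plane} gives
\begin{equation}\label{eq:key}
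kd\geq\sigma(d-2n+1-\sigma)\qquad\text{for }1\leq\sigma\leq s.
\end{equation}
For $\sigma=k+1$ this would say that $d\leq(k+1)(2n+k)$. Therefore $s\leq k$.

Since $d>k^2+k\geq3k-1$, we have $kd\geq3s^2$. By Proposition~\ref{prop:lift}(2), $Z$ lies on a variety $W\subset\PP^{n+1}_K$ of dimension $m+1$ and degree at most $k$. As $k<d$, Lemma~\ref{lem:index} shows that $W\not\subset X$. The cycle $X\cdot W-Z$ is then effective of degree $d\deg W-kd\leq0$. Hence $\deg W=k$ and $Z=X\cdot W$. \qed

\section{A linear bound}

To improve the bound, we first allow $W$ to have any degree less than $2k$, and then rule out a residual intersection.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We use induction on $k$. As in Section~\ref{sec:proof}, we may assume that the cycle is a variety $Z$ of dimension $m$, and \eqref{eq:key} holds. For $\sigma=2k$ it would say that $d\leq4n+4k-2$, so $s\leq2k-1$. Then $d-2n+1\geq8k-4\geq4s$, and \eqref{eq:key} with $\sigma=s$ gives $kd\geq3s^2$. By Proposition~\ref{prop:lift}(2), $Z$ lies on a variety $W$ of dimension $m+1$ and degree $w\leq2k-1<d$. By Lemma~\ref{lem:index} we have $W\not\subset X$, so $X\cdot W-Z$ is effective of degree $(w-k)d<kd$. It suffices to show that this cycle is zero.

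Suppose that it has a component $Z'$. Then $\deg Z'=k'd$ with $1\leq k'<k$, and by induction $Z'$ lies on a variety $W'$ of dimension $m+1$ and degree $k'$. Since $k'<k\leq w$, the varieties $W$ and $W'$ are distinct, so $Z'$ is a component of $W\cap W'$. The degrees of the components of $W\cap W'$ sum to at most $\deg W\cdot\deg W'$ \cite[Example 8.4.2]{Fulton}. This gives $k'd\leq k'w$, contradicting $w<d$.
\end{proof}

\section{Open problems}

For $k=1$, both of our bounds coincide with \eqref{eq:HKM} and read $d\geq4n+3$. Some hypothesis is needed, since universal cubics of dimension at least two have noncollinear points of degree three \cite[Theorem 1.3]{HKM}. We do not claim that Theorem~\ref{thm:linear} is sharp.

\begin{question}
For $n\geq2$, let $d_0(n,k)$ be the least integer such that the conclusion of Theorem~\ref{thm:main} holds for all $d\geq d_0(n,k)$. Is $d_0(n,k)$ bounded below by a positive constant times $n+k$?
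\end{question}

\end{document}
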